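\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\gen}{\mathcal L}
\newcommand{\Q}{\mathcal Q}

\title[A short proof of moderate deviations in the SSEP]{A Short Proof of Moderate Deviations for the Current and Tagged Particle in the Symmetric Simple Exclusion Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the moderate deviation principles of Xue and Zhao for the current and the tagged particle in the one dimensional symmetric simple exclusion process, in the whole moderate range. Both quantities are read off from one signed count of crossings in the stirring process. Jensen's inequality bounds the Laplace transform of this count from below, negative correlation bounds it from above, and the two bounds agree on the moderate scale. No hydrodynamic result is used. We also solve the variational problem for the rate functions, with one test function and an explicit minimizer.
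\end{abstract}

\maketitle

\section{Introduction}

How a single marked particle moves inside a large interacting system is a classical question, and the exclusion process of Spitzer \cite{spitzer} is a basic model in which to ask it. In the symmetric simple exclusion process (SSEP) on $\Z$, every particle attempts jumps to the left and to the right at rate $1/2$ each, and an attempt fails if its target is occupied. Particles therefore keep their order, and this slows them down considerably.

Suppose that the system starts in equilibrium at density $\rho\in(0,1)$, with a \emph{tagged} particle at the origin. Arratia \cite{arratia} proved that the position of this particle has Gaussian fluctuations of order $t^{1/4}$. The same is true of the current through a bond \cite{dmf}, and both processes rescale to fractional Brownian motion \cite{ps}. Large deviations, of order $t^{1/2}$, were obtained by Sethuraman and Varadhan \cite{sv}. Xue and Zhao \cite{xz} treated all the scales in between. Their proof starts from the moderate deviation principle for the empirical measure due to Gao and Quastel \cite{gq}. It passes to the current through a super-exponential estimate, exponential tightness and a compactness argument, and it evaluates the rate function with the help of a fourth order variational problem from \cite{sv}.

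The purpose of this article is to prove the theorems of \cite{xz} without any of these tools. The idea is easiest to see for the current $J$ through a bond, under the Bernoulli product measure. Let $K$ be the number of labels of the stirring process that start on the left of the bond and end on its right. Equally many labels cross the other way, and every label carries a particle with probability $\rho$. With $\omega=2\rho(1-\rho)(\cosh\lambda-1)$, this gives the equality in
\begin{equation}\label{idea}
(1+\omega)^{E[K]}\;\le\;E\big[e^{\lambda J}\big]=E\big[(1+\omega)^K\big]\;\le\;e^{\omega E[K]}.
\end{equation}
The lower bound is Jensen's inequality, and the upper bound is negative correlation, which takes a few lines to prove. Moderate deviations correspond to $\lambda\to0$, and then the logarithms of the two bounds are equivalent. Thus all we need to know about $K$ is its mean, which involves a single random walk. Moving the level that the labels have to cross gives the tagged particle by the same computation.

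In \cite{xz} the rate functions are first expressed as constrained infima of the functional of Gao and Quastel. To recover the complete result we also compute these infima. A solution of the backward heat equation, used as a test function, gives the lower bound, and a difference of two Gaussian distribution functions attains it.

\medskip

{\it Related work}. The probabilistic ingredients of our proof are classical. The stirring process is due to Harris \cite{harris}. Arratia \cite{arratia} studied the tagged particle through crossing counts and their negative correlations; see also \cite[Section VIII.4]{liggett}. The representation of the current as a sum of $K$ independent terms is from De Masi and Ferrari \cite{dmf}. The closest argument to ours is that of Peligrad and Sethuraman \cite{ps}, who combine this representation with negative correlation to bound moments. Stirring also serves for auxiliary estimates in \cite{sv,xz2}. What we add is the observation that in the moderate range the upper bound so obtained is sharp, because Jensen's inequality matches it, so that it yields the whole deviation principle. To our knowledge this has not been noted before.

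The parameter $\omega$ is familiar from the Bethe ansatz computation of Derrida and Gerschenfeld \cite{dg}. Imamura, Mallick and Sasamoto \cite{ims} expressed the Laplace transform of the height function as a Fredholm determinant, and deduced the large deviation rate function of the tagged particle. Our Proposition \ref{prop:laplace} is an elementary substitute for their formula, accurate for small $\lambda$. The backward heat solution in Section \ref{sec:rate} is the one that appears in the perturbative treatment of macroscopic fluctuation theory; see Krapivsky and Meerson \cite{km}. Finally, Xue and Zhao \cite{xz2} extended their theorems to sample paths, on a slightly smaller range of scales. That paper again relies on \cite{gq}, and solves the variational problem by Fourier analysis. We do not consider sample paths here.

\medskip

Section \ref{sec:results} introduces the notation and states the two results. The rate functions are computed in Section \ref{sec:rate}, and the moderate deviation principles are proved in Section \ref{sec:mdp}. A reader who takes the explicit formulas \eqref{explicit} as the definition of the rate functions needs only Section \ref{sec:mdp}.

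\section{Notation and Results}\label{sec:results}

The SSEP $\{\eta_t\}_{t\ge0}$ has state space $\{0,1\}^{\Z}$, and its generator is given on local functions by
\[
\gen f(\eta)=\frac12\sum_{x\in\Z}\big\{f(\eta^{x,x+1})-f(\eta)\big\},
\]
where $\eta^{x,x+1}$ is $\eta$ with the values at $x$ and $x+1$ swapped. Fix $\rho\in(0,1)$. Let $\nu_\rho$ be the Bernoulli product measure of density $\rho$, and let $\nu_\rho^*=\nu_\rho(\,\cdot\mid\eta(0)=1)$. The symbols $\P$ and $\E$ refer to the process started from $\nu_\rho^*$. We write $X(t)$ for the position at time $t$ of the particle that starts at the origin. The current $J_{-1,0}(t)$ is the number of particle jumps from $-1$ to $0$ during $[0,t]$, less the number from $0$ to $-1$.

Throughout, $T>0$ is fixed and $\{a_N\}_{N\ge1}$ is a positive sequence with
\[
a_N/N\to0\qquad\text{and}\qquad a_N/\sqrt N\to\infty .
\]
We abbreviate
\[
\chi=\rho(1-\rho),\qquad v=\sqrt{2T/\pi},\qquad b_N=a_N^2/N .
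\]
The norm of $L^2(\R)$ is $\|\cdot\|$. The bracket $\langle\cdot,\cdot\rangle$ denotes both its inner product and the pairing of tempered distributions $\mathcal S'(\R)$ with Schwartz functions $\mathcal S(\R)$.

\subsection{The hydrodynamic rate function}
For a c\`adl\`ag path $\mu\in D([0,T],\mathcal S'(\R))$ and $G\in C_c^\infty([0,T]\times\R)$, put $G_s=G(s,\cdot)$ and
\[
l(\mu,G)=\langle\mu_T,G_T\rangle-\langle\mu_0,G_0\rangle-\int_0^T\big\langle\mu_s,(\partial_s+\tfrac12\partial_u^2)G_s\big\rangle\,ds .
\]
The functional of Gao and Quastel \cite{gq} is
\begin{equation}\label{Q}
\Q(\mu)=\sup_{G}\Big\{l(\mu,G)-\frac\chi2\int_0^T\|\partial_uG_s\|^2\,ds\Big\}+\sup_{\phi}\Big\{\langle\mu_0,\phi\rangle-\frac\chi2\|\phi\|^2\Big\},
\end{equation}
where $G$ is as above and $\phi\in C_c^\infty(\R)$. Only this definition will be used.

The macroscopic current of $\mu$ is the mass gained by the half-line, that is, the pairing of $\mu_T-\mu_0$ with $\theta=\one_{[0,\infty)}$. We give it a meaning through the cut-off of \cite{xz}. Let $\theta_n(u)=\theta(u)(1-u/n)^+$, and set
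\[
\Phi(\mu)=\lim_{n\to\infty}\langle\mu_T-\mu_0,\theta_n\rangle
\]
whenever $\mu_T-\mu_0\in L^2(\R)$ and the limit exists. By Lemma \ref{lem:dual} below, the first condition holds as soon as $\Q(\mu)<\infty$.

\subsection{Moderate deviations for the current and tagged particle}
For $\alpha\in\R$, define
\[
\mathbb J(\alpha)=\inf\{\Q(\mu):\Phi(\mu)=\alpha\},\qquad \mathbb I(\alpha)=\inf\{\Q(\mu):\Phi(\mu)=\rho\alpha\}.
\]
We say that real random variables $Y_N$ satisfy the \emph{moderate deviation principle} (MDP) with rate function $I$ if, for all open sets $O\subset\R$ and closed sets $C\subset\R$,
\[
\liminf_{N\to\infty}\frac1{b_N}\log\P(Y_N\in O)\ge-\inf_OI,\qquad
\limsup_{N\to\infty}\frac1{b_N}\log\P(Y_N\in C)\le-\inf_CI .
\]
The next two theorems are the main results of \cite{xz}.

\begin{theorem}\label{thm:mdp}
The sequence $J_{-1,0}(TN^2)/a_N$ satisfies the MDP with rate function $\mathbb J$, and the sequence $X(TN^2)/a_N$ satisfies the MDP with rate function $\mathbb I$.
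\end{theorem}

\begin{theorem}\label{thm:rate}
For every $\alpha\in\R$,
\begin{equation}\label{explicit}
\mathbb J(\alpha)=\frac{\alpha^2}{2\chi v}=\frac{\sqrt{2\pi}\,\alpha^2}{4\rho(1-\rho)\sqrt T},\qquad
\mathbb I(\alpha)=\mathbb J(\rho\alpha)=\frac{\sqrt{2\pi}\,\rho\,\alpha^2}{4(1-\rho)\sqrt T}.
\end{equation}
\end{theorem}

\section{Proof of Theorem \ref{thm:rate}}\label{sec:rate}

Let $p_s(u)=(2\pi s)^{-1/2}e^{-u^2/(2s)}$, and let $P_sf=p_s*f$ be the heat semigroup, with $P_0f=f$. Define
\[
V(f)=\int_\R p_T(w)\,\|f(\cdot+w)-f\|^2\,dw .
\]
On the functions for which it is finite, $\sqrt V$ is a seminorm. For $f\in L^2(\R)$ we have
\[
V(f)=2\|f\|^2-2\langle f,P_Tf\rangle\le4\|f\|^2 .
\]

\begin{lemma}\label{lem:dual}
If $\Q(\mu)<\infty$, then $\mu_T-\mu_0\in L^2(\R)$, and for all $f\in L^2(\R)$,
\begin{equation}\label{dual}
\langle\mu_T-\mu_0,f\rangle^2\le2\chi\,\Q(\mu)\,V(f).
\end{equation}
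\end{lemma}

\begin{proof}
Testing \eqref{Q} with $(cG,c\phi)$ and optimizing over $c\in\R$ gives
\begin{equation}\label{cs}
\big(l(\mu,G)+\langle\mu_0,\phi\rangle\big)^2\le2\chi\,\Q(\mu)\Big(\int_0^T\|\partial_uG_s\|^2\,ds+\|\phi\|^2\Big).
\end{equation}
For $f\in C_c^\infty(\R)$ we apply this with
\[
G_s=P_{T-s}f,\qquad\phi=P_Tf-f .
\]
To justify this choice, multiply both functions by $\zeta(u/M)$, where $\zeta\in C_c^\infty(\R)$ equals $1$ near $0$. As $M\to\infty$, the truncations of $\phi$, $G_s$ and $\partial_sG_s$ converge in $\mathcal S(\R)$, uniformly in $s$. The family $\{\mu_s\}_{s\le T}$ is pointwise bounded on $\mathcal S(\R)$, hence equicontinuous by the Banach--Steinhaus theorem. So \eqref{cs} passes to the limit.

Since $(\partial_s+\frac12\partial_u^2)G=0$, the left side of \eqref{cs} is $\langle\mu_T-\mu_0,f\rangle^2$. Since $\frac d{ds}\|P_sf\|^2=-\|\partial_uP_sf\|^2$, the last factor on the right is
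\[
\|f\|^2-\|P_Tf\|^2+\|P_Tf-f\|^2=V(f).
\]
This proves \eqref{dual} for $f\in C_c^\infty(\R)$. As $V(f)\le4\|f\|^2$, the lemma follows from the Riesz representation theorem and density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
By definition $\mathbb I(\alpha)=\mathbb J(\rho\alpha)$, so it is enough to compute $\mathbb J$.

{\it Lower bound}. We have $V(\theta)=\int|w|\,p_T(w)\,dw=v$. The difference $r_n=\theta-\theta_n$ equals $\min(u^+/n,1)$, so that
\[
\|r_n(\cdot+w)-r_n\|^2\le w^2\|r_n'\|^2=w^2/n\qquad\text{and}\qquad V(r_n)\le T/n .
\]
Hence $V(\theta_n)\to v$. If $\Phi(\mu)=\alpha$ and $\Q(\mu)<\infty$, then \eqref{dual} with $f=\theta_n$ gives $\alpha^2\le2\chi v\,\Q(\mu)$ in the limit.

{\it Upper bound}. Let $c=\alpha/v$ and
\begin{equation}\label{minimizer}
\mu_s=c\,(P_{T-s}\theta-P_s\theta),\qquad0\le s\le T .
\end{equation}
This is a continuous path in $L^1(\R)\cap L^2(\R)$, and
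\[
\Phi(\mu)=2c\int_0^\infty(1-P_T\theta)(u)\,du=2c\int_0^\infty w\,p_T(w)\,dw=\alpha .
\]
For $0<s<T$ we have $(\partial_s-\frac12\partial_u^2)\mu_s=-c\,p_{T-s}'$. Integration by parts then gives
\[
l(\mu,G)=c\int_0^T\langle p_{T-s},\partial_uG_s\rangle\,ds .
\]
Applying $xy-\chi y^2/2\le x^2/(2\chi)$ in both suprema of \eqref{Q}, we get
\[
\Q(\mu)\le\frac{c^2}{2\chi}\Big(\int_0^T\|p_s\|^2\,ds+\|P_T\theta-\theta\|^2\Big).
\]
Finally,
\[
\frac d{ds}\|P_s\theta-\theta\|^2=\langle P_s\theta-\theta,p_s'\rangle=p_s(0)-\|p_s\|^2,
\]
so the expression in parentheses equals $\int_0^Tp_s(0)\,ds=v$. Thus $\Q(\mu)\le\alpha^2/(2\chi v)$.
\end{proof}

\begin{remark}
The result does not depend on our conventions. Allowing $G\in C_c^{1,2}$ and $\phi\in C_c$ in \eqref{Q}, as in \cite{xz}, can only increase $\Q$, and the upper bound above remains valid for such test functions. One may also define the constraint by $\lim_{M\to\infty}\int_0^M(\mu_T-\mu_0)\,du=\alpha$, as in \cite{xz2}. This condition holds for \eqref{minimizer}, and it implies $\Phi(\mu)=\alpha$ by Ces\`aro averaging.
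\end{remark}

\section{Proof of Theorem \ref{thm:mdp}}\label{sec:mdp}

We express the current and the tagged particle through one crossing count in Subsection \ref{sub:stir}, and bound its Laplace transform in Subsection \ref{sub:laplace}. The theorem follows in Subsection \ref{sub:end}.

\subsection{The stirring representation}\label{sub:stir}
Attach to the bonds of $\Z$ independent Poisson clocks of rate $1/2$, independent of $\eta_0$. Place the label $x$ at each site $x$, and exchange the two labels at the ends of a bond whenever its clock rings. Let $\xi_t(x)$ be the position of label $x$ at time $t$. Almost surely, for every $t$, there are bonds arbitrarily far to the left and to the right whose clocks are silent during $[0,t]$. Hence $\xi_t$ is a well defined permutation of $\Z$, and the formula $\eta_t(\xi_t(x))=\eta_0(x)$ constructs the SSEP. A ring between two occupied sites moves labels but no particles. Each $\xi_t(x)-x$ is distributed as $S_t$, where $S$ is the random walk from $0$ that jumps to each neighbor at rate $1/2$.

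For $t\ge0$ and an integer $k\ge0$, set
\[
R_k=\{x<0:\xi_t(x)\ge k\},\qquad L_k=\{x\ge0:\xi_t(x)<k\},
\]
and
\[
H_k(t)=\sum_{x\in R_k}\eta_0(x)-\sum_{x\in L_k}\eta_0(x).
\]

\begin{lemma}\label{lem:count}
Almost surely, $R_k$ and $L_k$ are finite and $|L_k|=|R_k|+k$. Moreover, $\P$-almost surely,
\[
J_{-1,0}(t)=H_0(t)\qquad\text{and}\qquad\{X(t)\ge k\}=\{H_k(t)\ge0\}.
\]
\end{lemma}

\begin{proof}
Choose $x_-<0$ and $x_+\ge k$ such that the clocks of $(x_--1,x_-)$ and $(x_+,x_++1)$ are silent during $[0,t]$. No label crosses these bonds. Thus $R_k,L_k\subset[x_-,x_+]$, and for any initial configuration,
\begin{equation}\label{height}
H_k(t)=\sum_{x=x_-}^{x_+}\eta_0(x)\big(\one\{\xi_t(x)\ge k\}-\one\{x\ge0\}\big)=\sum_{y=k}^{x_+}\eta_t(y)-\sum_{x=0}^{x_+}\eta_0(x).
\end{equation}
Taking $\eta_0\equiv1$ gives $|R_k|-|L_k|=-k$. For $k=0$, the right side is the net number of particles gained by $[0,x_+]$, which is $J_{-1,0}(t)$.

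Since particles keep their order, the last sum in \eqref{height} equals $\sum_{y=X(t)}^{x_+}\eta_t(y)$. Therefore $H_k(t)\ge0$ if $k\le X(t)$, while $H_k(t)\le-\eta_t(X(t))=-1$ if $k>X(t)$.
\end{proof}

\subsection{Bounds on the Laplace transform}\label{sub:laplace}
The following inequality is a case of Liggett's comparison between exclusion and independent walks \cite[Proposition VIII.1.7]{liggett}. We include its proof.

\begin{lemma}\label{lem:neg}
If $A\subset\Z$ is finite and $g:\Z\to[0,\infty)$ is bounded, then
\[
\E\Big[\prod_{x\in A}g(\xi_t(x))\Big]\le\prod_{x\in A}\E\big[g(\xi_t(x))\big].
\]
\end{lemma}

\begin{proof}
For $0\le s\le t$, let $h_s(x)=\E[g(x+S_{t-s})]$, and put $F_s(B)=\prod_{x\in B}h_s(x)$ for finite $B\subset\Z$. The set $\xi_s(A)$ evolves as the SSEP with $|A|$ particles, a Markov chain with bounded rates. Its generator acts by
\[
\gen F_s(B)=\frac12\sum_{x\in B}\ \sum_{y=x\pm1,\;y\notin B}\big(h_s(y)-h_s(x)\big)F_s(B\setminus\{x\}).
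\]
By the backward equation for $h$, the derivative $-\partial_sF_s(B)$ is the same sum without the restriction $y\notin B$. Subtracting, and pairing the term $(x,y)$ with the term $(y,x)$, we find
\[
(\partial_s+\gen)F_s(B)=-\frac12\sum_{x:\,\{x,x+1\}\subset B}\big(h_s(x+1)-h_s(x)\big)^2F_s(B\setminus\{x,x+1\})\le0 .
\]
As $F$ and $\partial_sF$ are bounded on sets of size $|A|$, Dynkin's formula gives $\E[F_t(\xi_t(A))]\le F_0(A)$. This is the claim.
\end{proof}

For $\lambda\in\R$, define
\[
\psi(\lambda)=1-\rho+\rho e^\lambda,\qquad\omega=\psi(\lambda)\psi(-\lambda)-1=2\chi(\cosh\lambda-1)\ge0 .
\]
The mean size of $R_k$ is
\[
m_k(t)=\sum_{x<0}\P(x+S_t\ge k)=\E\big[(S_t-k)^+\big].
\]

\begin{proposition}\label{prop:laplace}
For all $t\ge0$, all integers $k\ge0$ and all $\lambda\in\R$,
\[
m_k(t)\log(1+\omega)-|\lambda|\;\le\;\log\E\big[e^{\lambda H_k(t)}\big]-k\log\psi(-\lambda)\;\le\;m_k(t)\,\omega+|\lambda| .
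\]
\end{proposition}

\begin{proof}
Sampling $\eta_0$ from $\nu_\rho$ and then setting $\eta_0(0)=1$ produces $\nu_\rho^*$, and changes $H_k(t)$ by at most one. It therefore suffices to prove the bounds under $\nu_\rho$, without the terms $|\lambda|$.

Given the clocks, $R_k$ and $L_k$ are disjoint finite sets, and the $\eta_0(x)$ are independent Bernoulli variables. Using $|L_k|=|R_k|+k$, we obtain
\[
\E_{\nu_\rho}\big[e^{\lambda H_k(t)}\big]=\E\big[\psi(\lambda)^{|R_k|}\psi(-\lambda)^{|L_k|}\big]=\psi(-\lambda)^k\,\E\big[(1+\omega)^{|R_k|}\big].
\]
By Jensen's inequality, the last expectation is at least $(1+\omega)^{m_k(t)}$. For the upper bound, apply Lemma \ref{lem:neg} with $g=1+\omega\one_{[k,\infty)}$ and $A=\{-n,\dots,-1\}$, and let $n\to\infty$. By monotone convergence,
\[
\E\big[(1+\omega)^{|R_k|}\big]\le\prod_{x<0}\big(1+\omega\,\P(x+S_t\ge k)\big)\le e^{\omega m_k(t)}.\qedhere
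\]
\end{proof}

\subsection{Upper and lower bounds}\label{sub:end}
We use the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{dz} in the following form. Suppose that $b_N^{-1}\log\E[e^{b_NzY_N}]\to\Lambda(z)$ for every $z\in\R$, where $\Lambda$ is finite and differentiable on $\R$. Then $Y_N$ satisfies the MDP with rate function $\alpha\mapsto\sup_z\{z\alpha-\Lambda(z)\}$.

Fix $\beta\ge0$ and $z\in\R$. We apply Proposition \ref{prop:laplace} with
\[
t=TN^2,\qquad k=k_N=\lceil\beta a_N\rceil,\qquad\lambda=za_N/N .
\]
Since $\lambda\to0$, we have $\log\psi(-\lambda)=-\rho\lambda+O(\lambda^2)$, and both $\omega$ and $\log(1+\omega)$ equal $\chi\lambda^2+O(\lambda^4)$. Also $|\lambda|/b_N=|z|/a_N\to0$. The central limit theorem for $S$, together with the uniform integrability provided by $\E[S_t^2]=t$, gives
\[
m_0(TN^2)/N\to\sqrt{T/(2\pi)}=v/2 .
\]
The limit of $m_{k_N}(TN^2)/N$ is the same, because $|m_k(t)-m_0(t)|\le k$ and $k_N=o(N)$. After division by $b_N$, the two bounds of the proposition thus have a common limit, and
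\[
\lim_{N\to\infty}\frac1{b_N}\log\E\Big[\exp\Big\{b_Nz\,\frac{H_{k_N}(TN^2)}{a_N}\Big\}\Big]=-\rho\beta z+\frac{\chi v}2z^2 .
\]
By the G\"artner--Ellis theorem and \eqref{explicit}, the sequence $H_{k_N}(TN^2)/a_N$ satisfies the MDP with rate function
\begin{equation}\label{shifted}
\alpha\longmapsto\frac{(\alpha+\rho\beta)^2}{2\chi v}=\mathbb J(\alpha+\rho\beta).
\end{equation}
For $\beta=0$, this is the assertion of Theorem \ref{thm:mdp} for the current, by Lemma \ref{lem:count}.

\medskip

We turn to the tagged particle, and write $Y_N=X(TN^2)/a_N$. By Lemma \ref{lem:count}, the events $\{Y_N\ge\beta\}$ and $\{H_{k_N}(TN^2)\ge0\}$ coincide. The function \eqref{shifted} has infimum $\mathbb J(\rho\beta)=\mathbb I(\beta)$ on both $[0,\infty)$ and $(0,\infty)$. Hence
\begin{equation}\label{tail}
\lim_{N\to\infty}\frac1{b_N}\log\P(Y_N\ge\beta)=-\mathbb I(\beta)\qquad\text{for every }\beta\ge0 .
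\end{equation}
The dynamics and $\nu_\rho^*$ are invariant under the reflection $x\mapsto-x$, so $Y_N$ and $-Y_N$ have the same law.

Let $C$ be closed and nonempty, and let $\beta$ be its distance from $0$. Then $\P(Y_N\in C)\le2\,\P(Y_N\ge\beta)$ and $\inf_C\mathbb I=\mathbb I(\beta)$, so \eqref{tail} gives the upper bound.

Let $O$ be open and let $\beta\in O$. Replacing $O$ by $-O$ if necessary, we may assume that $\beta\ge0$. Choose $\beta'>\beta$ with $[\beta,\beta')\subset O$. Then
\[
\P(Y_N\in O)\ge\P(Y_N\ge\beta)-\P(Y_N\ge\beta').
\]
Since $\mathbb I(\beta')>\mathbb I(\beta)$, the second term is negligible compared with the first by \eqref{tail}. Therefore $\liminf_Nb_N^{-1}\log\P(Y_N\in O)\ge-\mathbb I(\beta)$. Taking the supremum over $\beta\in O$ gives the lower bound, and Theorem \ref{thm:mdp} is proved. \qed

\end{document}
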